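# Generalized plane waves at high order and high frequency: optimal $p$-convergence and a skeleton-only method with $O(\kappa^{d-1})$ unknowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove optimal approximation estimates for generalized plane waves and quasi-Trefftz polynomials, explicit in the element size, the order and the wavenumber $\kappa$. They hold in every dimension $d\ge2$ for second-order elliptic operators with piecewise analytic coefficients. We then prove that the ultra weak variational formulation with these spaces, which has no volume integrals, is stable and convergent. For analytic problems it converges exponentially on one fixed mesh once the number of unknowns exceeds $C\kappa^{d-1}$, even with trapping or turning points. This power of $\kappa$ is optimal.

## 1. Introduction

Trefftz methods, such as the ultra weak variational formulation (UWVF) of Cessenat and Després [3], use local solutions of the equation as basis functions. They need only integrals over the mesh skeleton, and they work best with many basis functions on large elements. Generalized plane waves (GPWs) [8, 9, 10] and quasi-Trefftz polynomials [12] were designed to bring these advantages to variable coefficients. Both are computed by a recursion on Taylor coefficients.

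**Previous results.**

* The approximation theory for these spaces [7, 9, 10, 12] lets $h\to0$ at fixed order. According to [12, §7], $p$-convergence "has not yet been achieved for quasi-Trefftz methods".
* Convergence of the UWVF with GPWs was proved in one dimension in [8]. In two dimensions, Imbert-Gérard and Monk [11] proved $h$-convergence of a scheme with volume integrals and volume stabilization, with unspecified dependence on $\kappa$. They left the justification of the UWVF open.
* For related polynomial spaces, Stocker and Voulis [19] treat constant coefficients with $\kappa^2h$ small, and their constants deteriorate exponentially in the degree. Kapita's approximation bound [13] is conditional on a singular-value gap.
* For exact Trefftz functions of order $n$ and solutions in $H^s$, Melenk [14] and Moiola, Hiptmair and Perugia [15] give the rate $(\log n/n)^s$ on convex planar elements. In three dimensions, [15] gives $n^{-\lambda s}$ with an unspecified shape-dependent $\lambda>0$. The constants in [15] grow exponentially in $\kappa h$.

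**New results.** Theorem 1 gives the optimal rate $(h/n)^s$, uniformly in $\kappa$, provided $h$ and $\kappa h/n$ lie below a fixed threshold. To my knowledge this is new even for ordinary plane waves on a tetrahedron. Theorem 2 justifies the skeleton-only method. Theorem 3 shows that $O(\kappa^{d-1})$ explicit basis functions suffice, whereas piecewise polynomial methods use at least order $\kappa^d$ before static condensation.

The main tool is a Runge theorem with sharp cost (Proposition 5). It approximates an $H^s$ solution on an element, with error $\tau^{-s}$, by a solution of size $e^{C\tau}$ on a much larger ball. Deriving Runge estimates from unique continuation by duality follows Rüland and Salo [18]; see [6] for the Helmholtz equation. The sharp cost comes from a Carleman weight whose convexity is concentrated in a layer of width $1/\tau$ along a face.

## 2. Setting and results

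Let
$$Lu=\operatorname{div}(A\nabla u)+b\cdot\nabla u+\kappa^2\epsilon u,\qquad \kappa\ge1,$$
with real coefficients and $A$ symmetric. The sign of $\epsilon$ is arbitrary. Fix a large number $M$. Unless indicated otherwise, $c,C>0$ depend only on $d$ and $M$.

We write $B_r$ for the ball of radius $r$ about $0$, $\|\cdot\|_D$ for the $L^2(D)$ norm, and $\mathcal P_m$ for polynomials of degree at most $m$. For a power series $f=\sum f_\alpha x^\alpha$, let $T_mf$ be its truncation at degree $m$, and let $[f]_r=\sum|f_\alpha|r^{|\alpha|}$. This norm is submultiplicative, and
$$[f-T_mf]_r\le (r/R)^{m+1}[f]_R\qquad(r\le R).\tag{1}$$

### Elements

Place the centre of an element $K$ at $0$. We assume:

* **(H1)** On $K$, the entries of $A,b,\epsilon$ are power series with $[\,\cdot\,]_{1/M}\le M$, and $A(0)\ge M^{-1}I$.
* **(H2)** $K=\{x\in B_{2h}:t_j(x)<0\text{ for all }j\}\subset B_h$, for at most $M$ functions $t_j\in C^4(B_{1/M})$. They satisfy $|\nabla t_j|=1$ and $-2h\le t_j(0)\le-2h/M$, and their derivatives of orders 2 to 4 are bounded by $M$.

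Shape-regular convex polytopes with at most $M$ faces satisfy (H2), with $t_j$ the signed distances to the face planes. Curved faces are also allowed.

### Local spaces

Let $\mathcal Sf$ be the power series $w$ with $Lw=0$ and $w-f$ divisible by $x_1^2$. Its coefficients are given by a triangular recursion (Lemma 1). Put $\Phi_\zeta=\mathcal Se^{\zeta\cdot x}$ for $\zeta\in\mathbb C^d$.

Let $q\ge n\ge1$, $\mathcal I_n=\{\alpha:|\alpha|\le n,\ \alpha_1\le1\}$ and $N=\#\mathcal I_n=O(n^{d-1})$. Thus $N=2n+1$ for $d=2$ and $N=(n+1)^2$ for $d=3$.

Choose unit vectors $\omega_1,\dots,\omega_N$ such that any values of modulus at most 1 at these points have an interpolant in $\mathcal P_n$ bounded by $M^n$ on the unit sphere. Equispaced directions in the plane and Fekete points in any dimension qualify, since their Lebesgue constants are at most $N$. Put
$$\zeta_j=i\kappa_KA(0)^{-1/2}\omega_j,\qquad \kappa_K\in\mathbb C,\quad 0<|\kappa_K|\le M\kappa .$$
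The usual choice is $\kappa_K=\kappa\sqrt{\epsilon(0)}$ when $\epsilon(0)\ne0$.

The space $V(K)$ is one of the following.

* **(P)** $\{T_q\mathcal Sf:f\in\mathcal P_n\}$. For $q=n$ this is the polynomial quasi-Trefftz space of [12].
* **(A)** The span of the functions $e^{\zeta_j\cdot x}\,T_q(e^{-\zeta_j\cdot x}\Phi_{\zeta_j})$. These are the amplitude-based GPWs of [10].
* **(Ph)** The span of the functions $\exp(T_q\log\Phi_{\zeta_j})$, where we also require $2^q\ge n!$. These are the phase-based GPWs of [8, 9, 11].

Our $q$ is the degree, which is $q+1$ in the notation of [10, 11]. Define the resolution parameter
$$\Lambda=h+\kappa h/n\ \text{ for (P) and (A)},\qquad \Lambda=h+\kappa h\ \text{ for (Ph)}.$$
With $\ell=h/n$, define
$$|||e|||_K=\|e\|_K+\ell\|\nabla e\|_K+\ell^{1/2}\|e\|_{\partial K}+\ell^{3/2}\|\nabla e\|_{\partial K},$$
$$\|u\|_{s,K}=|u|_{H^s(K)}+\sum_{0\le j<s}\kappa^{s-j}|u|_{H^j(K)} .$$

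**Theorem 1.** There are $c_0,C_0>0$, depending only on $d,M$ and with $C_0c_0\le\frac12$, such that the following hold whenever $\Lambda\le c_0$.

(a) If $\frac32<s\le n+1$, $u\in H^s(K)$ and $Lu=0$ in $K$, then
$$\inf_{v\in V(K)}|||u-v|||_K\le C_s\,(h/n)^s\,\|u\|_{s,K}.$$

(b) If $0<\delta\le1$ and $Lu=0$ in $K^\delta=\{x:\operatorname{dist}(x,K)<\delta h\}$, then
$$\inf_{v\in V(K)}|||u-v|||_K\le C_\delta\, e^{-c\delta n}\,\|u\|_{K^\delta}.$$

(c) If $q\ge2n$, then every $v\in V(K)$ satisfies
$$\|Lv\|_K\le C\kappa^2\eta\,\|v\|_K,\qquad \eta:=(C_0\Lambda)^{q-n-1}.$$

No space of dimension $O(n^{d-1})$ has a better rate than (a). To see this, take $L=\Delta+\kappa^2$ on a cube of side $h$, write $x=(x_1,x')$, and consider the solutions
$$\exp\big(i\xi\cdot x'-x_1\sqrt{|\xi|^2-\kappa^2}\big),\qquad \xi\in(2\pi/h)\mathbb Z^{d-1},\quad |\xi|\le Cn/h.$$
By orthogonality, $\|u\|_{s,K}\le C_s(n/h)^s\|u\|_K$ on their span. For large $C$, this span contains a nonzero function orthogonal to the given space.

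### The skeleton-only method

Now let $b=0$. Let $\Omega$ be a bounded Lipschitz domain, partitioned into elements satisfying (H1) and (H2). The coefficients may jump between elements. With $\partial_\nu=\nu\cdot A\nabla$, consider
$$Lu=0\text{ in }\Omega,\qquad u=0\text{ on }\Gamma_D,\qquad \partial_\nu u+i\kappa u=g\text{ on }\Gamma_R=\partial\Omega\setminus\Gamma_D.\tag{2}$$
We write $|||\cdot|||$ and $\|\cdot\|_{s,h}$ for the $\ell^2$ sums of the element norms. We assume the usual stability and regularity property:

* **(R)** There are $s_0\in(\frac32,2]$ and $C_{\rm sol}\ge1$ such that, for each $f\in L^2(\Omega)$, the equation $Lz=f$ with the homogeneous boundary conditions of (2) has a solution with $\|z\|_{s_0,h}\le C_{\rm sol}\,\kappa^{s_0-2}\|f\|_\Omega$.

The constant $C_{\rm sol}$ may depend on $\kappa$. Put $C_*=C_{\rm sol}(1+1/(\kappa h))^{1/2}$.

Let $X=\prod_KL^2(\partial K)$, with inner product $\langle\cdot,\cdot\rangle$, and let $\gamma_\pm v=(i\kappa v\pm\partial_\nu v)|_{\partial K}$. Define $\Pi:X\to X$ to exchange the two sides of each interior face and to multiply by $-1$ on $\Gamma_D$ and by $0$ on $\Gamma_R$. It is a self-adjoint contraction. Put $J=\gamma_--\Pi\gamma_+$. On interior faces, $Jv$ measures the jumps of $v$ and of its flux.

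The UWVF seeks $u_h\in V_h=\prod_KV(K)$ such that
$$\mathfrak a(u_h,v):=\langle\gamma_-u_h,Jv\rangle=\int_{\Gamma_R}g\,\overline{\gamma_+v}\qquad\text{for all }v\in V_h.\tag{3}$$

**Theorem 2.** Assume (R), $\Lambda\le c_0$, $q\ge2n$ and $C_*^2\eta\le c$. Then (3) has a unique solution. If $u$ solves (2) and is piecewise $H^s$ for some $s>\frac32$, then
$$\kappa^{-3/2}\|J(u-u_h)\|_X+C_*^{-1}\|u-u_h\|_\Omega\le C\Big(\frac n{\kappa h}\Big)^{3/2}\inf_{v\in V_h}|||u-v|||+CC_*\eta\,\|u\|_\Omega .$$
Here $c,C$ may also depend on $s_0$. For $s\le n+1$, the first term on the right is at most $C_s(\kappa h/n)^{s-3/2}\kappa^{-s}\|u\|_{s,h}$.

The condition on $\eta$ holds once $q-n\ge C+2\log_2C_*$, and increasing $q$ adds no unknowns. For fixed $\kappa$, $n$ and $q\ge2n+2$, smooth solutions have skeleton error $O(h^{n-1/2})$. This is the order obtained in [11] with volume stabilization.

**Theorem 3.** Let $\partial\Omega$ be real-analytic, $\Gamma_D=\emptyset$, and $L=\Delta+\kappa^2\epsilon$ with $\epsilon$ real-analytic near $\overline\Omega$. Let $\mathcal U\subset\mathbb C^d$ be a bounded neighbourhood of $\partial\Omega$. There are a mesh and constants $c,C$, all independent of $\kappa$, with the following property.

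For every $\kappa\ge1$ and $n\ge C\kappa$, method (3) with family (A) or (P) and $q=2n$ is uniquely solvable, and
$$\|u-u_h\|_\Omega\le e^{-cn}\sup_{\mathcal U}|g|\qquad\text{for all }g\text{ holomorphic on }\mathcal U.$$
Thus, if $\sup_{\mathcal U}|g|\le e^{O(\kappa)}$, as for plane-wave data, accuracy $\mathrm{tol}$ is reached with
$$O\big((\kappa+\log(1/\mathrm{tol}))^{d-1}\big)\ \text{ unknowns.}$$

The power $\kappa^{d-1}$ is optimal in the following sense. The method has relative $L^2$ error at most $e^{-cn}$ for every polynomial datum $g(x_2,\dots,x_d)$ of degree at most $\kappa$. No space of dimension less than $c\kappa^{d-1}$ approximates all these solutions with relative error less than 1.

## 3. Power series estimates

In Sections 3–5 we rescale $x$ by $h$, so that $B_{2/M}\subset K\subset B_1$. With $k=\kappa h\ge h$, the operator $h^2L$ becomes
$$L=\operatorname{div}(A\nabla)+hb\cdot\nabla+k^2\epsilon .$$
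In the norms, $\kappa$ becomes $k$ and $\ell$ becomes $1/n$. The series $A,b,\epsilon$ and $1/A_{11}$ are bounded in $[\,\cdot\,]_{c/h}$. The derivatives of the coefficients are $O(h)$, as are the derivatives of orders 2 to 4 of the rescaled $t_j$. Also
$$\max(h,k/n)\le\Lambda\le2k,\qquad\text{and }k\le\Lambda\text{ for (Ph)}.$$

Expansion in tensor Legendre polynomials on a cube inside $B_{1/M}$ gives a constant $C_2\ge1$ with
$$[P]_1\le C_2^{m+1}\|P\|_{B_{1/M}}\qquad(P\in\mathcal P_m).\tag{4}$$

The first lemma is the Cauchy–Kovalevskaya theorem, proved by the majorant method with the frequency tracked.

**Lemma 1.** There is $\theta=\theta(d,M)\in(0,1)$ with the following property. Given series $f$ and $F$, there is a unique series $w$ with $Lw=F$ and $w-f$ divisible by $x_1^2$. For $0<r\le c/h$,
$$[w]_{\theta r}\le Ce^{kr}\big([f]_r+r^2[F]_r\big).$$
Moreover, $T_m\mathcal Sf$ depends only on the $f_\alpha$ with $\alpha\in\mathcal I_m$.

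*Proof.* Write $L=A_{11}(\partial_1^2+\sum c_\sigma\partial^\sigma)$, where the sum is over $|\sigma|\le2$, $\sigma_1\le1$. Since $h\le k$, we have $[c_\sigma]_r\le Ck^{2-|\sigma|}$. Let $I$ denote integration in $x_1$ from $0$, and let $Y=\sum I^2c_\sigma\partial^\sigma$. The problem is
$$w+Yw=\sum_{\alpha_1\le1}f_\alpha x^\alpha+I^2(F/A_{11}).$$
The operator $Y$ raises the exponent of $x_1$ and does not lower the total degree. This gives the recursion, uniqueness and the last assertion.

For $0<a\le1$ define
$$\lambda_m=\prod_{i=1}^m\min(r,i/k),\qquad \|f\|_*=\sum_\alpha|f_\alpha|\,a^{\alpha_1}\frac{\alpha!}{|\alpha|!}\lambda_{|\alpha|}.$$
Since $e^{-kr}r^m\le\lambda_m\le r^m$ and $d^{-|\alpha|}\le\alpha!/|\alpha|!\le1$,
$$e^{-kr}[f]_{ar/d}\le\|f\|_*\le[f]_r .$$
Let $\alpha'=\alpha-\sigma\ge0$, $m_0=|\alpha'|+2$ and $m=m_0+|\beta|$. Multinomial coefficients increase with the multi-index, so $(\alpha'+\beta)!/(m-2)!\le\alpha'!/(m_0-2)!$. Hence
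$$\|I^2x^\beta\partial^\sigma x^\alpha\|_*=\frac{\alpha!}{\alpha'!}\,\frac{(\alpha'+\beta)!}{m!}\,a^{\alpha_1'+\beta_1+2}\lambda_m\le a^{\alpha_1+1}\alpha!\,r^{|\beta|}\frac{\lambda_{m_0}}{m_0!}\le a\,r^{|\beta|}k^{|\sigma|-2}\|x^\alpha\|_* .$$
Thus $Y$ has norm at most $Ca$. Choose $a$ with $Ca\le\frac12$, sum the Neumann series, and set $\theta=a/d$. ∎

We use the classical analytic regularity theorem [17; 4, Chapters 1–2] in the following form.

**(AR)** A solution $W$ of a homogeneous second-order elliptic equation with real, analytic coefficients in the unit ball satisfies $|\partial^\alpha W|\le C^{|\alpha|+1}\alpha!\,\|W\|_{L^2}$ in the concentric ball of radius $\frac12$. The constant depends only on the dimension and on the ellipticity and analyticity bounds. The corresponding local estimate holds up to an analytic boundary, for an analytic first-order boundary condition satisfying the Shapiro–Lopatinskii condition. In that case $\|W\|_{L^2}$ is replaced by $\|W\|_{H^2}$ plus the supremum of the boundary datum on a fixed complex neighbourhood.

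**Lemma 2.** After decreasing $\theta$, every solution of $Lw=0$ in $B_R$, $1\le R\le c/h$, equals its Taylor series on $B_{\theta R}$, and
$$[w]_{\theta R}\le Ce^{CkR}\|w\|_{B_R}.$$

*Proof.* We use a variant of Agmon's device of adding variables. Take $a\ge2$ with $a^2\ge2M$, and let $W(x,y)=e^{ak(y_1+iy_2)}w(x)$ for $y\in\mathbb R^2$. Then
$$\operatorname{div}_x(A\nabla_xW)+hb\cdot\nabla_xW+\Delta_yW+a^{-2}\epsilon\,\partial_{y_1}^2W=0.\tag{5}$$
This equation is uniformly elliptic and does not contain $k$. Rescale the ball of radius $R$ in $\mathbb R^{d+2}$ to the unit ball and apply (AR). ∎

Expansions in GPWs can have very large coefficients. The next lemma avoids any loss from this by estimating moments of the coefficients and using holomorphy in $\zeta$.

**Lemma 3.** For each series $w$ with $Lw=0$ there are a solution $\hat w$ and a function $v\in V(K)$, both determined by $T_nw$, such that $T_n\hat w=T_nw$ and
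$$[\hat w]_{\theta R}\le C^n[T_nw]_R,\qquad[\hat w-v]_2\le(C/R)^{q+1}[T_nw]_R\tag{6}$$
for all $2/\theta\le R\le c/\Lambda$. Every $v\in V(K)$ arises in this way.

*Proof.* In this range, $R\le c/h$ and $kR\le cn$. For (P), take $\hat w=\mathcal ST_nw$ and $v=T_q\hat w$, and use Lemma 1 and (1).

For the GPWs put $k_0=\kappa_Kh$. The $\zeta_j$ lie on the quadric
$$\zeta\cdot A(0)\zeta=-k_0^2.\tag{7}$$
Solving (7) for $\zeta_1^2$ shows that the monomials $\zeta^\alpha$, $\alpha\in\mathcal I_n$, span the restrictions of $\mathcal P_n$ to this quadric. By the interpolation hypothesis, the square matrix $(\zeta_j^\alpha)_{\alpha\in\mathcal I_n,\,j\le N}$ is therefore invertible.

Choose the $c_j$ so that the moments $m_\alpha=\sum_jc_j\zeta_j^\alpha$ equal $\partial^\alpha w(0)$ for $\alpha\in\mathcal I_n$. Let $\hat w=\sum c_j\Phi_{\zeta_j}$, and let $v$ be the same combination of GPWs. Lemma 1 gives $T_n\hat w=T_nw$. Every coefficient vector occurs, as one sees by taking $w=\sum c_j\Phi_{\zeta_j}$.

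*Claim.* If $\mu\ge M^2k$ and $|m_\alpha|\le H\mu^{|\alpha|}$ for $\alpha\in\mathcal I_n$, then
$$|m_\alpha|\le C^nH\mu^{|\alpha|}\qquad\text{for all }\alpha.\tag{8}$$

For $|\alpha|\le n$ this follows from (7) by induction on $\alpha_1$, because $|k_0|\le\mu$. Next choose $P\in\mathcal P_n$, bounded by $M^n$ on the sphere, with $c_jP(\omega_j)=|c_j|$. Replacing $P$ by its harmonic extension and using (4), we may assume $[P]_1\le C^n$. Since $\omega_j=-iA(0)^{1/2}\zeta_j/k_0$, the case already proved gives
$$\sum_j|c_j|=\sum_jc_jP(\omega_j)\le C^nH(\mu/|k_0|)^n.$$
Finally $|\zeta_j|\le M^{1/2}|k_0|\le\mu$, so $|\zeta_j^\alpha|\le C^n|k_0|^n\mu^{|\alpha|-n}$ for $|\alpha|>n$. This proves the claim.

Since $\alpha!\le n^{|\alpha|}$ for $|\alpha|\le n$, the claim applies with $\mu=n/R$ and $H=[T_nw]_R$. It gives
$$\Big[\sum_jc_je^{\zeta_j\cdot x}\Big]_R=\sum_\alpha\frac{|m_\alpha|R^{|\alpha|}}{\alpha!}\le C^ne^{dn}H.$$
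Lemma 1 now yields the first estimate in (6).

For the second, let $D(\zeta)$ be $\Phi_\zeta$ minus the GPW with parameter $\zeta$, where $\zeta$ need not satisfy (7). Suppose $D$ is holomorphic on the polydisc $|\zeta|_\infty\le2\mu$, with values in the Banach algebra with norm $[\,\cdot\,]_2$. Expanding $D$ in powers of $\zeta$ and using Cauchy's estimates and (8), we get
$$[\hat w-v]_2=\Big[\sum_jc_jD(\zeta_j)\Big]_2\le2^dC^nH\sup_{|\zeta|_\infty\le2\mu}[D(\zeta)]_2.\tag{9}$$

For (A), keep $\mu=n/R$. The function $D(\zeta)=e^{\zeta\cdot x}(1-T_q)(e^{-\zeta\cdot x}\Phi_\zeta)$ is entire. On the polydisc, $[e^{\pm\zeta\cdot x}]_R\le e^{2dn}$. Lemma 1 and (1) give $[D(\zeta)]_2\le C^n(2/(\theta R))^{q+1}$, which proves (6).

For (Ph), take $\mu=c'/R$ with $c'$ small. Here $kR\le c$, so $\mu\ge M^2k$ if $c\le c'/M^2$. The claim applies with $H=n!\,c'^{-n}[T_nw]_R$. Since $L(\Phi_\zeta-1)=-k^2\epsilon$, Lemma 1 gives
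$$[\Phi_\zeta-1]_{\theta R}\le C\big(e^{2dc'}-1+k^2R^2\big)\le\tfrac12$$
on the polydisc. So $\log\Phi_\zeta$ is holomorphic there, with $[\log\Phi_\zeta]_{\theta R}\le\log2$. Hence $[D(\zeta)]_2\le2(2/(\theta R))^{q+1}$. Now (6) follows from (9) and $n!\le2^q$. ∎

Apply (1) to $w-\hat w$, which vanishes to order $n$, and use (6) and $q\ge n$. This gives a constant $C_1\ge2/\theta$ such that every solution $w$ satisfies
$$\inf_{v\in V(K)}[w-v]_2\le(C_1/R)^{n+1}[w]_R\qquad(C_1\le R\le c/\Lambda).\tag{10}$$

## 4. Runge approximation with sharp cost

Fix $R\ge4$ and put $B=B_R$. In this section constants may depend on $R$, and $h$ is small in terms of $d,M,R$. Let $\tau\ge\max(1,k)$ and $\varrho(x)=\operatorname{dist}(x,K)$.

Since $\nabla^2t_j=O(h)$, for $x\in B_2$, $y\in B_{1/M}$ and $0\le\lambda\le1$ we have
$$t_j((1-\lambda)x+\lambda y)\le(1-\lambda)t_j(x)-\lambda/(2M).$$
So $K$ is star-shaped with respect to $B_{1/M}$. In particular, $K$ and $B_2\setminus\overline K$ are Lipschitz domains with uniform constants. Taking $y=0$, and using also $|\nabla t_j|=1$, we obtain
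$$\varrho\le4M\max_jt_j\ \text{ on }B_2\setminus K,\qquad t_j\le\varrho\ \text{ on }B.\tag{11}$$

Let $D\subset B_2$, and let $D'$ be its $1/\tau$-neighbourhood. The interior $H^2$ estimate on balls of radius comparable to $1/\tau$ gives
$$\tau\|\nabla f\|_D+\|\nabla^2f\|_D\le C\big(\|Lf\|_{D'}+\tau^2\|f\|_{D'}\big).\tag{12}$$
The same estimate holds for the formal adjoint $L^*$.

**Lemma 4.** For $v\in C_c^\infty(B)$, put $\mathcal W(v)=\|e^{6\tau\varrho}L^*v\|_B$. Then
$$\tau^2\|e^{\tau\varrho/(4M)}v\|_{B_2\setminus K}+\|v\|_{H^2(B_2\setminus\overline K)}\le C\,\mathcal W(v).$$

*Proof.* Let $t$ be one of the $t_j$, so that $|t|\le R+2$ on $B$. Define $F$ by
$$F(0)=0,\qquad F'(t)=\tau\Big(4+\frac t{R+2}+\tanh\tau t\Big).$$
Then
$$2\tau\le F'\le6\tau,\qquad F''=\frac\tau{R+2}+\tau^2\operatorname{sech}^2\tau t,\qquad|F'''|\le2\tau^3,\qquad F''''\le4\tau^2F''.$$

Until (14), gradients, Hessians, the Laplacian and the volume form refer to the Riemannian metric $A^{-1}$. Then $L^*=\Delta+k^2\epsilon+Q$, where $Q$ is a first-order operator with coefficients $O(h)$. Put $\psi=F(t)$ and $f=e^\psi v$. We have $e^\psi(\Delta+k^2\epsilon)v=P_1f+P_2f$, where
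$$P_1=\Delta+|\nabla\psi|^2+k^2\epsilon,\qquad P_2=-2\nabla\psi\cdot\nabla-\Delta\psi .$$
Integration by parts gives the standard identity
$$2\operatorname{Re}(P_1f,P_2f)=\int4\nabla^2\psi(\nabla f,\nabla\bar f)+\big(4\nabla^2\psi(\nabla\psi,\nabla\psi)-\Delta^2\psi+2k^2\nabla\psi\cdot\nabla\epsilon\big)|f|^2.\tag{13}$$

Let $p=|\nabla t|^2$, so $c\le p\le C$. The tensor $\nabla^2t$ is $O(h)$, as are the first two derivatives of $p$ and of $\Delta t$. Since $\nabla^2\psi=F''\,dt\otimes dt+F'\nabla^2t$, we get
$$\nabla^2\psi(\nabla f,\nabla\bar f)\ge-Ch\tau|\nabla f|^2,\qquad4\nabla^2\psi(\nabla\psi,\nabla\psi)\ge16\tau^2p^2F''-Ch\tau^3,$$
$$\Delta^2\psi\le4\tau^2p^2F''+Ch\tau^3,\qquad k^2|\nabla\psi\cdot\nabla\epsilon|\le Ch\tau^3 .$$
Also $\|e^\psi Qv\|\le Ch(\|\nabla f\|+\tau\|f\|)$. Therefore
$$2\|e^\psi L^*v\|^2\ge\|P_1f\|^2+12\tau^2\int p^2F''|f|^2-Ch\big(\tau\|\nabla f\|^2+\tau^3\|f\|^2\big).$$
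Pairing $P_1f$ with $f$ gives $\tau\|\nabla f\|^2\le\|P_1f\|^2+C\tau^3\|f\|^2$. Moreover $\tau^3\le(R+2)\tau^2F''$. For small $h$ the negative terms can thus be absorbed, and
$$\tau^2\int F''(t)e^{2F(t)}|v|^2\le C\int e^{2F(t)}|L^*v|^2.\tag{14}$$

For $t\ge0$ we have $F\ge2\tau t$ and $\operatorname{sech}^2\tau t\ge e^{-2\tau t}$. For $-1/\tau\le t\le0$ we have $F\ge-6$ and $F''\ge c\tau^2$. So $F''e^{2F}\ge c\tau^2e^{2\tau t}$ for all $t\ge-1/\tau$. By (11), $F(t)\le6\tau\varrho$. Hence (14) implies
$$\tau^2\|e^{\tau t_j}v\|_{B\cap\{t_j>-1/\tau\}}\le C\,\mathcal W(v).$$
Summing over $j$ and using (11) bounds the first term in the lemma. The sets $\{t_j>-1/\tau\}$ cover the $1/\tau$-neighbourhood of $B_2\setminus K$, so (12) bounds the second. ∎

Let $|||\cdot|||_{(\tau)}$ be the norm $|||\cdot|||_K$ with $\ell=1/\tau$, and put $\mathcal N(u)=\|u\|_{H^s(K)}+k^s\|u\|_K$.

**Proposition 5.** Let $s>\frac32$, $u\in H^s(K)$ and $Lu=0$ in $K$. For each $\tau\ge\max(1,k)$ there is a solution $w_\tau$ of $Lw_\tau=0$ in $B$ with
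$$|||u-w_\tau|||_{(\tau)}\le C_s\tau^{-s}\mathcal N(u),\qquad\|w_\tau\|_B\le C_se^{6R\tau}\mathcal N(u).$$
If $Lu=0$ in $K^\delta$, the right-hand sides can be replaced by $C_\delta e^{-c\delta\tau}\|u\|_{K^\delta}$ and $C_\delta e^{6R\tau}\|u\|_{K^\delta}$.

*Proof. Step 1: extension.* We construct an extension $U$ of $u|_K$, independent of $\tau$ and compactly supported in $B_2$, such that
$$|(U,L^*v)|\le E(\tau)\,\mathcal W(v)\qquad(v\in C_c^\infty(B)).\tag{15}$$
Here $E(\tau)=C_s\tau^{-s}\mathcal N(u)$ in the first case, and $E(\tau)=C_\delta e^{-c\delta\tau}\|u\|_{K^\delta}$ in the second.

In the first case let $U$ be the Stein extension of $u$, multiplied by a fixed cutoff. Then $\|U\|_{H^s}+k^s\|U\|_{L^2}\le C_s\mathcal N(u)$.

Suppose $s\ge2$. The function $f=LU$ vanishes on $K$, and interpolation gives $\|f\|_{H^{s-2}}\le C_s\mathcal N(u)$. For $r\le1$, every ball of radius $3r$ centred in $\overline K$ contains a ball of radius $cr$ lying in $K$. The higher-order Poincaré inequality, summed over a cover by such balls with bounded overlap, gives
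$$\|f\|_{\{\varrho<r\}}\le C_sr^{s-2}\|f\|_{H^{s-2}}.$$
For $r>1$ this is trivial. Summing over layers of width $1/\tau$ yields $\|e^{-\tau\varrho/(4M)}f\|_{L^2}\le C_s\tau^{2-s}\mathcal N(u)$. Since $(U,L^*v)=(f,v)$, Lemma 4 gives (15).

Suppose $s<2$. Let $\tilde v$ be the Stein extension of $v|_{B_2\setminus\overline K}$. Lemma 4 and interpolation give
$$\|\tilde v\|_{L^2}\le C\tau^{-2}\mathcal W(v),\qquad\|\tilde v\|_{H^{2-s}}\le C_s\tau^{-s}\mathcal W(v).$$
On $B_2$, the difference $v-\tilde v$ belongs to $H_0^2(K)$. Since $Lu=0$ in $K$,
$$|(U,L^*v)|=|(U,L^*\tilde v)|\le C_s\|U\|_{H^s}\|\tilde v\|_{H^{2-s}}+Ck^2\|U\|_{L^2}\|\tilde v\|_{L^2}.$$
This gives (15), because $(k/\tau)^2\le(k/\tau)^s$.

In the second case let $U=\chi u$, where $\chi=1$ for $\varrho\le\delta/2$ and $\chi=0$ for $\varrho\ge3\delta/4$. Then $LU$ is supported in $\{\varrho\ge\delta/2\}$, and Caccioppoli's inequality gives $\|LU\|_{L^2}\le C_\delta\tau\|u\|_{K^\delta}$. Lemma 4 again gives (15).

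*Step 2: duality.* By (15) and the Hahn–Banach theorem, there is $r_\tau$ with
$$\|e^{-6\tau\varrho}r_\tau\|_B\le E(\tau),\qquad (r_\tau,L^*v)=(U,L^*v)\quad\text{for all }v\in C_c^\infty(B).$$
Then $w_\tau=U-r_\tau$ solves $Lw_\tau=0$ in $B$ and satisfies the claimed bound on $B$.

*Step 3: derivatives and traces.* The solution $y_\tau=w_{2\tau}-w_\tau=r_\tau-r_{2\tau}$ has norm at most $CE(\tau)$ in $L^2(\{\varrho<1/\tau\})$. By (12) and interpolation,
$$\|y_\tau\|_{H^j(K)}\le C\tau^jE(\tau)\qquad(0\le j\le2).$$
The inequality $\|f\|_{\partial K}^2\le C\|f\|_K\|f\|_{H^1(K)}$ then gives $|||y_\tau|||_{(\tau)}\le CE(\tau)$.

Since $r_\tau\to0$ in $L^2(K)$, we have $u-w_\tau=\sum_{i\ge0}y_{2^i\tau}$ on $K$. The series converges in $H^j(K)$ for some $j>\frac32$, so traces may be taken term by term. Thus
$$|||u-w_\tau|||_{(\tau)}\le C\sum_{i\ge0}2^{3i/2}E(2^i\tau).$$
In both cases the sum is at most a constant, depending on $s$ or $\delta$, times $E(\tau)$. ∎

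## 5. Proof of Theorem 1

**Parts (a) and (b).** Put $R_1=4C_1$, $R_2=R_1/\theta$ and $\tau=n/(24R_2)$. For small $c_0$ we have $k\le\tau$. If $\tau<1$, then $n$ and $k$ are bounded, and $v=0$ satisfies both (b) and (16) below.

Otherwise apply Proposition 5 on $B_{R_2}$. By Lemma 2 and $k\le c_0n$, for small $c_0$,
$$[w_\tau]_{R_1}\le C_se^{CkR_2+n/4}\mathcal N(u)\le C_se^{n/2}\mathcal N(u).$$
By (10) there is $v\in V(K)$ with $[w_\tau-v]_2\le C_s2^{-n}\mathcal N(u)$. Since $|||f|||_K\le C[f]_2$,
$$\inf_{v\in V(K)}|||u-v|||_K\le C_sn^{-s}\mathcal N(u).\tag{16}$$
The same argument with the second case of Proposition 5 proves (b).

Let $k_1=k_1(d,M)>0$ be small. If $k\ge k_1$, then $\mathcal N(u)\le C_s\|u\|_{s,K}$, and (16) is (a).

Suppose $k<k_1$, and normalize $\|u\|_{s,K}=1$. The Bramble–Hilbert lemma, including its fractional version [5], gives a polynomial $\pi$ of degree less than $s$ with $\|u-\pi\|_{H^s(K)}\le C_s$. Its coefficients satisfy $|\pi_\alpha|\le C_s\|\partial^\alpha\pi\|_K\le C_sk^{|\alpha|-s}$. Therefore, with $r=c/k$ and $w_0=\mathcal S\pi$, Lemma 1 gives
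$$[\pi]_r+[L\pi]_r+[w_0]_{\theta r}\le C_sk^{-s}.$$

Let $m=\lceil s\rceil$. By (1), $[L\pi-T_mL\pi]_{2/\theta}\le C_s$. Also $L\pi=L(\pi-u)$ is bounded by $C_s$ in $H^{-2}(B_{1/M})$. Equivalence of norms on $\mathcal P_m$ now gives $[L\pi]_{2/\theta}\le C_s$. Lemma 1, applied to $w_0-\pi$, yields $[w_0-\pi]_2\le C_s$.

Thus $\mathcal N(u-w_0)\le C_s$, and (16) approximates $u-w_0$ with error $C_sn^{-s}$. Since $\Lambda\le2k$, we may apply (10) to $w_0$ with $R=\theta r$. For small $k_1$ the error is at most
$$C_s(Ck)^{n+1}k^{-s}\le C_s2^{-(n+1-s)},$$
where we used $s\le n+1$. Adding the two approximants proves (a).

**Part (c).** Given $v\in V(K)$, let $w=\hat w$ be the associated solution from Lemma 3. The first estimate in (6), with $R=2C_2/\theta$, gives $[w]_{2C_2}\le C^n[T_nw]_1$. For $m\ge n$, (4) and (1) then give
$$[T_nw]_1\le[T_mw]_1\le C_2^{m+1}\big(\|w\|_K+C[w-T_mw]_1\big)\le C_2^{m+1}\|w\|_K+2^{-m}C^n[T_nw]_1 .$$
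Take $m$ to be a large multiple of $n$ and absorb the last term. We obtain
$$[T_nw]_1\le C^n\|w\|_K .$$
Now use the second estimate in (6) with $R=c/\Lambda$. Since $q\ge2n$,
$$[w-v]_2\le(C/R)^{q+1}R^nC^n\|w\|_K\le(C\Lambda)^{q+1-n}\|w\|_K .$$
For small $c_0$ this implies $\|w\|_K\le2\|v\|_K$. As $k\le n$,
$$\|Lv\|_K=\|L(v-w)\|_K\le Cn^2[w-v]_2\le(C_0\Lambda)^{q+1-n}\|v\|_K .$$
Undoing the scaling multiplies the right side by $h^{-2}$. Since $\Lambda\le2\kappa h$, part (c) follows. Finally, decrease $c_0$ so that $C_0c_0\le\frac12$. ∎

## 6. Proof of Theorem 2

We return to the original variables. The proof perturbs the energy identity of [3] and the duality argument of [16, 1]. Theorem 1(c) controls the perturbation.

Let $L$ act element by element. For piecewise $H^s$ functions $w,v$ with $s>\frac32$ and $Lw,Lv\in L^2$, Green's formula reads
$$\langle\gamma_+w,\gamma_+v\rangle-\langle\gamma_-w,\gamma_-v\rangle=2i\kappa\big((w,Lv)-(Lw,v)\big).\tag{17}$$

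**Control of the $L^2$ norm.** Let $v\in V_h$, and let $z$ be given by (R) with $f=v$. Then $\gamma_+z=\Pi\gamma_-z$, so (17) gives
$$2i\kappa\big(\|v\|_\Omega^2-(Lv,z)\big)=-\langle Jv,\gamma_-z\rangle.$$
With $\ell_0=\min(h,1/\kappa)$, the scaled trace inequality is
$$\|f\|_{\partial K}\le C_r\ell_0^{-1/2}\big(\|f\|_K+\ell_0^r|f|_{H^r(K)}\big),\qquad\tfrac12<r\le1.$$
Apply it to $z$ with $r=1$ and to $\nabla z$ with $r=s_0-1$. By (R),
$$\|\gamma_-z\|_X\le CC_*\kappa^{-1/2}\|v\|_\Omega,\qquad\|z\|_\Omega\le C_*\kappa^{-2}\|v\|_\Omega.$$
Hence $\|v\|_\Omega\le CC_*(\kappa^{-3/2}\|Jv\|_X+\kappa^{-2}\|Lv\|_\Omega)$. By Theorem 1(c) and $C_*\eta\le c$, the last term can be absorbed. Thus
$$\|v\|_\Omega\le CC_*\kappa^{-3/2}\|Jv\|_X,\qquad\|Lv\|_\Omega\le CC_*\eta\,\kappa^{1/2}\|Jv\|_X.\tag{18}$$

**Coercivity.** By (17), $\|\Pi\|\le1$ and (18),
$$2\operatorname{Re}\mathfrak a(v,v)=\|Jv\|_X^2+\|\gamma_-v\|_X^2-\|\Pi\gamma_+v\|_X^2\ge\|Jv\|_X^2-4\kappa\|v\|_\Omega\|Lv\|_\Omega\ge(1-CC_*^2\eta)\|Jv\|_X^2 .$$
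So $\operatorname{Re}\mathfrak a(v,v)\ge\frac14\|Jv\|_X^2$ on $V_h$. Together with (18), this proves unique solvability.

**Error estimate.** For the exact solution, $\gamma_+u-\Pi\gamma_-u$ equals $g$ on $\Gamma_R$ and vanishes elsewhere. By (17),
$$\mathfrak a(u,e)=\int_{\Gamma_R}g\,\overline{\gamma_+e}-2i\kappa(u,Le)\qquad(e\in V_h).$$
Take $v\in V_h$ and $e=u_h-v$. Then
$$\mathfrak a(e,e)=\langle\gamma_-(u-v),Je\rangle+2i\kappa(u,Le).$$
Coercivity and (18) give
$$\|Je\|_X\le4\|\gamma_-(u-v)\|_X+CC_*\eta\,\kappa^{3/2}\|u\|_\Omega .$$
Since $\kappa h/n\le1$, we have $\|\gamma_\pm(u-v)\|_X\le C(n/h)^{3/2}|||u-v|||$. The estimate follows from (18) and the triangle inequality. The last assertion follows from Theorem 1(a). ∎

## 7. Proof of Theorem 3

Constants may now depend on $\Omega$, $\epsilon$ and $\mathcal U$. Write $|g|_{\mathcal U}=\sup_{\mathcal U}|g|$.

**The mesh.** For small $r$, take a maximal $r$-separated subset of $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge r\}$, and intersect its Voronoi cells with $\Omega$. Each cell contains the ball of radius $r/2$ about its site and lies within distance $2r$ of that site.

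Put $h=3r$. Let the $t_j$ be the signed distances to the bisectors that meet $B_{2h}$, and to $\partial\Omega$ if it meets $B_{2h}$. Then (H1) and (H2) hold with $M$ independent of $r$. Fix $r$ so that $h\le c_0/2$. Then $\Lambda\le c_0$ whenever $n\ge\kappa$.

**The solution operator is at most exponentially large.** Bounds of this type go back to Burq [2]; we include a short proof. Extend $\epsilon|_\Omega$ to a real function in $C^1(\overline B)$, where $B\supset\overline\Omega$ is a ball. Repeat the proof of (14) in the original variables with $t=x_1$. The only error term in (13) is then $2\kappa^2\nabla\psi\cdot\nabla\epsilon$, which is absorbed when $\tau=C\kappa$. Hence
$$\|v\|_B\le e^{C\kappa}\|Lv\|_B\qquad(v\in C_c^\infty(B)).$$

Suppose $Lz=f$ in $\Omega$ and $\partial_\nu z+i\kappa z=0$ on $\partial\Omega$. By duality and interior regularity, there is $y$ with $Ly=z\mathbf 1_\Omega$ in $B$ and $\|y\|_{H^2(\Omega)}\le e^{C\kappa}\|z\|_\Omega$. Green's formula gives
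$$\|z\|_\Omega^2=(z,Ly)\le e^{C\kappa}\|z\|_\Omega\big(\|f\|_\Omega+\|z\|_{\partial\Omega}\big).$$
The imaginary part of the energy identity gives $\kappa\|z\|_{\partial\Omega}^2\le\|f\|_\Omega\|z\|_\Omega$. Therefore $\|z\|_\Omega\le e^{C\kappa}\|f\|_\Omega$.

The Fredholm alternative and $H^2$ regularity now give (R) with $s_0=2$ and $C_*\le e^{C\kappa}$. Lifting the boundary datum also gives
$$\|u\|_{H^2(\Omega)}\le e^{C\kappa}|g|_{\mathcal U}.\tag{19}$$

**Extension across the boundary.** Take $a\ge2$ with $a^2\ge2\sup_\Omega|\epsilon|$, and put $W=e^{a\kappa(y_1+iy_2)}u(x)$ on $\Omega\times\{|y|<1\}$. Then $W$ solves (5) with $A=I$ and $b=0$. For $x\in\partial\Omega$ it satisfies
$$\partial_\nu W+ia^{-1}\partial_{y_1}W=e^{a\kappa(y_1+iy_2)}g.$$
Neither operator contains $\kappa$. At a nonzero tangential frequency $(\xi,\xi')$, with $\xi'$ dual to $y$, the boundary symbol is
$$\big(|\xi|^2+|\xi'|^2+a^{-2}\epsilon\,\xi_1'^2\big)^{1/2}-a^{-1}\xi_1'\ \ge\ \big(2^{-1/2}-\tfrac12\big)|(\xi,\xi')|>0 .$$
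So the Shapiro–Lopatinskii condition holds. By (AR) and (19), $u$ extends analytically to a neighbourhood of $\overline\Omega$ that is independent of $\kappa$, and is bounded there by $e^{C\kappa}|g|_{\mathcal U}$. The extension solves $Lu=0$ by analytic continuation.

**Convergence.** Theorem 1(b) gives $\inf_v|||u-v|||\le e^{C\kappa-cn}|g|_{\mathcal U}$. With $q=2n$ we have $\eta\le2^{1-n}$, so Theorem 2 applies for $n\ge C\kappa$. It yields
$$\|u-u_h\|_\Omega\le e^{C\kappa}\big(n^{3/2}e^{-cn}+2^{-n}\big)|g|_{\mathcal U}.$$
Increasing the constant in $n\ge C\kappa$ and decreasing $c$ gives the stated estimate. The mesh is fixed, so there are $O(n^{d-1})$ unknowns.

**Optimality.** Let $g(x_2,\dots,x_d)$ be a polynomial of degree at most $\kappa$. Near a point where $x_1$ is maximal, $\partial\Omega$ is a graph over a ball in these variables. The analogue of (4) on that ball gives $|g|_{\mathcal U}\le e^{C\kappa}\|g\|_{\partial\Omega}$. The trace theorem and interpolation give
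$$\|g\|_{\partial\Omega}\le C\kappa\|u\|_{H^{7/4}(\Omega)}\le C\kappa\|u\|_\Omega^{1/8}\|u\|_{H^2(\Omega)}^{7/8}.$$
With (19), these inequalities imply $|g|_{\mathcal U}\le e^{C\kappa}\|u\|_\Omega$. After adjusting the constants once more, the relative error is at most $e^{-cn}$.

These solutions form a linear space of dimension at least $\kappa^{d-1}/(d-1)!$. Any space of smaller dimension is orthogonal to a nonzero member of it, and its best relative error for that member is 1. ∎

## 8. Scope of the results

Theorem 3 excludes phase-based GPWs because their defining series can diverge on elements of fixed size. For $L=\Delta+\kappa^2(1+x_1)$ and $\zeta=(0,i\kappa)$, one has $\Phi_\zeta=e^{i\kappa x_2}y(\kappa^{2/3}x_1)$, where $y''+ty=0$, $y(0)=1$ and $y'(0)=0$. Since $y$ has a real zero, the series $\log\Phi_\zeta$ has radius of convergence $O(\kappa^{-2/3})$.

The theorems assume exact arithmetic and exact face integrals. They bound the number of unknowns, and do not bound condition numbers or operation counts. The approximation rate in Theorem 1(a) is optimal, but the $L^2$ bound for the discrete solution loses a factor $C_*(n/\kappa h)^{3/2}$ against the best approximation. In particular, we do not prove the $L^2$ rate $h^{n+1}$ observed numerically in [11].
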